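\documentclass[11pt]{article}

\usepackage{amssymb, amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfl}{\boldsymbol{\ell}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{exmp}[prop]{Example}

\newenvironment{proof}[1][Proof]{
\trivlist \item[\hskip \labelsep\mbox{\it #1:
}]}{\hfill\mbox{$\square$}
\endtrivlist}

\title{A short proof of the mixed volume bound\\ for the degree of an affine variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Herrero, Jeronimo and Sabia bounded the degree of the affine variety
defined by $n$ arbitrary polynomials in $n$ variables, counting
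components of all dimensions, by the mixed volume of the supports
enlarged with the standard simplex. We give a short proof of their
theorem. Subtracting suitable multiples of a single affine linear
form from the equations lowers the dimension of the variety and does
not lower its degree. By induction, the theorem reduces to
Bernstein's bound for isolated solutions.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a simple proof of a bound for the
degree of the affine solution set of a square polynomial system in
terms of the supports of its equations.

By the work of Bernstein (\cite{Ber75}), Kushnirenko (\cite{Kus76})
and Khovanskii (\cite{Kho78}), the mixed volume of the supports
bounds the number of isolated solutions in $(\C^*)^n$. Li and Wang
(\cite{LW96}) obtained a bound for the isolated solutions in $\C^n$
by adding the origin to each support.

When there are components of positive dimension, the number of
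solutions is replaced by the sum of the degrees of all the
irreducible components. The B\'ezout inequality (\cite{Hei83})
bounds this sum in terms of the degrees of the equations, and a bound
depending on the union of the supports was given in \cite{KPS01}.
Related positivity results for excess intersections can be found in
\cite{FL82}. Herrero, Jeronimo and Sabia
(\cite[Theorem 16]{HJS13}) proved the following bound, which keeps
the supports separate:

\bigskip
\noindent \textbf{Theorem.} \emph{For arbitrary polynomials
$f_1,\dots,f_n\in\C[X_1,\dots,X_n]$ with supports
$\cA_1,\dots,\cA_n$, the variety $V(\bff)\subset\C^n$ of their common
zeroes satisfies
$$\deg(V(\bff))\le MV_n(\cA_1\cup\Delta,\dots,\cA_n\cup\Delta).$$
Here $\Delta=\{0,e_1,\dots,e_n\}$ is the vertex set of the standard
simplex and $MV_n$ is the mixed volume.}

\bigskip

Their proof takes place in a product of $n+1$ projective spaces. It
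defines recursively a variety for each $k\le n$ and each subset of
$\{1,\dots,k\}$, and establishes an inequality among the multidegrees
of these varieties. The bound is quoted again in \cite{HJS25}, and we
are not aware of a later proof. (The paper \cite{HJS13} also deals
with generic systems and with algorithms, which we do not consider.)

The proof below stays in $\C^n$ and rests on one identity. If $L$ is
an affine linear form and $b\in\C^n$, then
$$V(\bff-Lb)\;=\;\big(V(\bff)\cap\{L=0\}\big)\ \sqcup\ (\bff/L)^{-1}(b).$$
For suitable $L$ and $b$, the first set on the right keeps the degrees
of the positive dimensional components of $V(\bff)$, one dimension
lower. The second set is finite and has a point near each isolated
point of $V(\bff)$. Thus the dimension drops and the degree does not,
while the support of the $j$th equation remains in $\cA_j\cup\Delta$.

The closest earlier work is the cascade of homotopies of Sommese and
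Verschelde (\cite{SV00}), and the perturbation we use is theirs:
$\bff-Lb$ is their first embedded system with its slack variable
eliminated. They also use the persistence of isolated solutions under
this perturbation. Systems of the same form appear in the algorithm
of \cite[Section 4.2]{HJS13}, though not in the proof of the degree
bound. The main theorem of \cite{SV00} concerns the computation of
generic points on the components, but the bound can also be extracted
from their construction by counting paths. That route requires a
whole tower of embedded systems, Bertini's theorem to make their
extra solutions nonsingular, and a genericity argument to make the
paths between consecutive systems smooth.

The simplification offered here is to take the degree of the whole
variety as the quantity that is monotone under one step, and to read
the extra solutions as a fiber of the map $\bff/L$. An induction on
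the dimension then replaces the tower, and no paths, nonsingularity
statements, compactifications or multidegrees are needed. The base
case uses the idea of \cite{LW96} of adding constants to move the
solutions into the torus.

In Section \ref{sec:prelim} we fix the notation and state the
classical results we use. Section \ref{sec:arbitrary} contains the
proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and notation}

For a variety $V\subset\C^n$, we write $V_k$ for the union of its
irreducible components of dimension $k$, so that $V_0$ is the set of
its isolated points. As in \cite{Hei83, HJS13}, $\deg(V_k)$ counts
the points that $V_k$ has in common with $k$ generic affine
hyperplanes, and $\deg(V)=\sum_{k=0}^n\deg(V_k)$. The empty set has
degree $0$ and dimension $-1$.

We regard a system $\bff=(f_1,\dots,f_n)$ of polynomials in
$\C[X_1,\dots,X_n]$ as a map $\C^n\to\C^n$, with zero set $V(\bff)$.
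For a polynomial $L$ and $b\in\C^n$, we set
$\bff-Lb=(f_1-b_1L,\dots,f_n-b_nL)$.

The \emph{support} of a polynomial is the set of exponents of its
nonzero terms. For nonempty finite sets
$\cB_1,\dots,\cB_n\subset(\Z_{\ge0})^n$, the mixed volume of their
convex hulls is written $MV_n(\cB_1,\dots,\cB_n)$ and is normalized
by $MV_n(\Delta,\dots,\Delta)=1$.

\subsection{Isolated solutions}

Besides elementary dimension theory, we use two classical results.
Both concern only isolated solutions.

\begin{itemize}
\item \emph{Bernstein's theorem} (\cite{Ber75}). If the support of
$g_j$ is contained in $\cB_j$ for $1\le j\le n$, then
$g_1,\dots,g_n$ have at most $MV_n(\cB_1,\dots,\cB_n)$ isolated
common zeroes in $(\C^*)^n$.

\item \emph{The open mapping theorem} (see
\cite[Chapter 5, Section 2]{GH78}). If $B\subset\C^n$ is an open ball
and a holomorphic map $\varphi:B\to\C^n$ has an isolated zero, then
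$\varphi(B)$ contains a Euclidean neighborhood of $0$.
\end{itemize}

\section{Arbitrary sparse systems}\label{sec:arbitrary}

\subsection{The upper bound for the degree}

We begin with an example of the step on which the proof is based.

\begin{exmp}{\rm
The system $\bff=(X_1(X_1-1),\,X_1(X_2-1))$ defines the union of the
line $\{x_1=0\}$ and the point $(1,1)$, a variety of degree $2$. Take
$L=X_2$ and $b=(t,0)$, with $t\ne0$ small. Then
$$V(\bff-Lb)=\{(0,0)\}\ \sqcup\ \{(x_1,1)\mid x_1^2-x_1=t\}.$$
The line has been replaced by its intersection with $\{L=0\}$, the
isolated point has moved slightly, and one further point has
appeared. The new variety has dimension $0$ and degree $3$.}
\end{exmp}

\begin{thm}\label{thm:bound}
Let $f_1,\dots,f_n\in\C[X_1,\dots,X_n]$ have supports contained in
finite sets $\cA_1,\dots,\cA_n\subset(\Z_{\ge0})^n$, respectively.
Then
$$\deg(V(\bff))\le MV_n(\cA_1\cup\Delta,\dots,\cA_n\cup\Delta).$$
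\end{thm}

We need two standard facts, one on hyperplane sections and one on
fibers, and we include their proofs.

\begin{lem}\label{lem:section}
Let $V\subset\C^n$ be a variety of positive dimension and $H$ a
generic affine hyperplane. Then
$$V_0\cap H=\emptyset,\qquad \dim(V\cap H)=\dim(V)-1,\qquad
\deg(V\cap H)=\deg(V)-\#V_0.$$
\end{lem}

\begin{proof}
A generic $H$ contains no irreducible component of any of the
varieties $V_k$ or $V_k\cap V_j$. In particular, it misses $V_0$.

Let $k\ge1$ with $V_k\ne\emptyset$. All the components of $V_k\cap H$
have dimension $k-1$. Cutting $V_k\cap H$ with $k-1$ further generic
hyperplanes amounts to cutting $V_k$ with $k$ of them, so
$\deg(V_k\cap H)=\deg(V_k)>0$. For $j>k$ we have
$\dim(V_k\cap V_j)<k$, hence $\dim(V_k\cap V_j\cap H)<k-1$, and no
component of $V_k\cap H$ lies in $V_j\cap H$. Therefore
$(V\cap H)_{k-1}=V_k\cap H$, and the lemma follows by adding the
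degrees over $k\ge1$.
\end{proof}

\begin{lem}\label{lem:fiber}
Let $U\subset\C^n$ be a nonempty Zariski open set and
$\varphi:U\to\C^n$ a regular map with $r$ isolated zeroes. Then there
is $b\in\C^n$ such that $\varphi^{-1}(b)$ is a finite subset of
$(\C^*)^n$ with at least $r$ points.
\end{lem}

\begin{proof}
Since $\dim(U)=n$ and $\dim(U\setminus(\C^*)^n)<n$, for all $b$
outside a proper subvariety $\Sigma$ of $\C^n$ the fiber
$\varphi^{-1}(b)$ is finite (possibly empty) and contained in
$(\C^*)^n$. Take disjoint open balls in $U$ centered at the $r$
isolated zeroes. By the open mapping theorem, every sufficiently
small $b$ has a preimage in each ball. As $\Sigma$ has empty
interior, such a $b$ can be chosen outside $\Sigma$.
\end{proof}

The next proposition is the core of the argument. Supports play no
role in it.

\begin{prop}\label{prop:reduction}
For every system $\bff$ of $n$ polynomials in $\C[X_1,\dots,X_n]$,
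there is a system $\bfl=(\ell_1,\dots,\ell_n)$ of polynomials of
degree at most $1$ such that $V(\bff-\bfl)$ is a finite subset of
$(\C^*)^n$ with at least $\deg(V(\bff))$ points.
\end{prop}

\begin{proof}
We use induction on the dimension of $V=V(\bff)$. If $V$ is finite,
apply Lemma \ref{lem:fiber} to $\varphi=\bff$ and take $\bfl=b$.

Assume $\dim(V)\ge1$. Let $H=\{L=0\}$, with $\deg(L)=1$, be a
hyperplane as in Lemma \ref{lem:section}, and consider
$$\varphi=\bff/L:\ \C^n\setminus H\to\C^n.$$
The points of $V_0$ lie outside $H$ and are isolated zeroes of
$\varphi$. By Lemma \ref{lem:fiber}, some fiber $\varphi^{-1}(b)$ is
finite and has at least $\#V_0$ points. Set $\bfg=\bff-Lb$. On $H$
we have $\bfg=\bff$, and outside $H$ we have $\bfg=L\,(\varphi-b)$.
Hence
$$V(\bfg)=(V\cap H)\ \sqcup\ \varphi^{-1}(b).$$
The finitely many points of $\varphi^{-1}(b)$ lie outside $H$, so
they are isolated in $V(\bfg)$. By Lemma \ref{lem:section},
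$\dim(V(\bfg))=\dim(V)-1$ and
$$\deg(V(\bfg))=\deg(V)-\#V_0+\#\varphi^{-1}(b)\ \ge\ \deg(V).$$
If $\bfl'$ is the system given by the inductive hypothesis for
$\bfg$, then $\bfl=Lb+\bfl'$ has the required properties, because
$\bff-\bfl=\bfg-\bfl'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Take $\bfl$ as in Proposition \ref{prop:reduction}. The support of
$f_j-\ell_j$ is contained in $\cA_j\cup\Delta$, so Bernstein's
theorem gives
$$\deg(V(\bff))\le\#V(\bff-\bfl)\le
MV_n(\cA_1\cup\Delta,\dots,\cA_n\cup\Delta).$$
\end{proof}

\subsection{Other root counts}

Bernstein's theorem enters only in the last line of the proof. By
Proposition \ref{prop:reduction}, any bound for the number of
isolated solutions that is valid for all the systems $\bff-\bfl$ is
also a bound for $\deg(V(\bff))$. Such a bound may use relations
among the coefficients of $\bff$, and it can be much smaller than the
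mixed volume:

\begin{exmp}{\rm
Let $d\ge1$ and $f_1=\dots=f_n=(X_1+\dots+X_n)^d-1$. The bound of
Theorem \ref{thm:bound} is $d^n$. However, subtracting the first
equation of $\bff-\bfl$ from the others leaves one equation of degree
at most $d$ and $n-1$ equations of degree at most $1$, which have at
most $d$ isolated solutions. Proposition \ref{prop:reduction} thus
gives $\deg(V(\bff))\le d$. This is exact, since $V(\bff)$ consists
of $d$ parallel hyperplanes.}
\end{exmp}

\begin{thebibliography}{99}

\bibitem{Ber75} D.~N.~Bernstein, The number of roots of a system of
equations. Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem{FL82} W.~Fulton, R.~Lazarsfeld, Positivity and excess
intersection. In: Enumerative Geometry and Classical Algebraic
Geometry, Progr. Math. 24, Birkh\"auser, 1982, 97--105.

\bibitem{GH78} P.~Griffiths, J.~Harris, Principles of Algebraic
Geometry. Wiley, New York, 1978.

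\bibitem{Hei83} J.~Heintz, Definability and fast quantifier
elimination in algebraically closed fields. Theoret. Comput. Sci. 24
(1983), 239--277.

\bibitem{HJS13} M.~I.~Herrero, G.~Jeronimo, J.~Sabia, Affine solution
sets of sparse polynomial systems. J. Symbolic Comput. 51 (2013),
34--54. arXiv:1110.3038.

\bibitem{HJS25} M.~I.~Herrero, G.~Jeronimo, J.~Sabia, Sparse systems
and algorithmic equidimensional decomposition. arXiv:2505.08097
(2025).

\bibitem{Kho78} A.~G.~Khovanskii, Newton polyhedra and the genus of
complete intersections. Funct. Anal. Appl. 12 (1978), 38--46.

\bibitem{KPS01} T.~Krick, L.~M.~Pardo, M.~Sombra, Sharp estimates for
the arithmetic Nullstellensatz. Duke Math. J. 109 (2001), 521--598.

\bibitem{Kus76} A.~G.~Kushnirenko, Newton polytopes and the B\'ezout
theorem. Funct. Anal. Appl. 10 (1976), 233--235.

\bibitem{LW96} T.~Y.~Li, X.~Wang, The BKK root count in $\C^n$. Math.
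Comp. 65 (1996), 1477--1484.

\bibitem{SV00} A.~J.~Sommese, J.~Verschelde, Numerical homotopies to
compute generic points on positive dimensional algebraic sets. J.
Complexity 16 (2000), 572--602. arXiv:math/9906198.

\end{thebibliography}

\end{document}
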